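\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hi}{\mathfrak{X}}
\newcommand{\thi}{\widetilde{\mathfrak{X}}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{On isotropic stable homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
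Let $k$ be a flexible field of characteristic zero and $I$ a non-zero invariant ideal of the Lazard ring. We compute the morphisms in the localisation of the Morel--Voevodsky category which annihilates the $I$-anisotropic varieties. The stable cohomotopy of any smooth projective variety becomes the Adams--Novikov Ext of its numerical cobordism. In particular, Hom groups between compact objects are finite. The same finiteness holds in the Morava-isotropic categories, whose stable stems turn out to be the cohomology of the Morava stabilizer algebras.
\end{abstract}

\section{Introduction}

The Morel--Voevodsky category $\SH(k)$ sees the whole arithmetic of the field $k$, and its Hom groups are usually huge. Isotropic localisations, introduced for motives by Vishik \cite{Vi1}, are designed to remove this arithmetic. One fixes a prime $p$ and annihilates the varieties all of whose closed points have degree divisible by $p$. There is a similar notion of anisotropy for each Morava K-theory $K(m)$, the previous one being the case $m=\infty$. It leads to the Morava-isotropic categories of Du and Vishik \cite{DV} and to many points of the Balmer spectrum of $\SH^c(k)$. These localisations behave best over \emph{flexible} fields, that is, purely transcendental extensions of infinite transcendence degree. There they are expected to be about as complicated as their topological counterparts. In particular, Hom groups between compact objects should be finite.

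Two parts of this picture are known. The first concerns the bidegrees $(2b,b)$. Here the main theorem of \cite{Vi2} identifies the isotropic Chow groups and Morava K-theories of a smooth projective variety with the numerical ones (see \cite{Vi3} for $p$-primary coefficients). The second concerns all bidegrees, but only objects built from spheres, with $p=2$ and $m=\infty$. The isotropic motivic cohomology of a point was computed in \cite{Vi1}, and Tanania \cite{Ta1,Ta2} described the completed isotropic stable stems and the cellular category. The results of Sparks \cite{Sp} and Kumallagov \cite{Ku} build on these computations. What remains is the problem of computing the groups off the line $a=2b$ for an arbitrary variety and, for finite $m$, even for the point.

We solve this problem in characteristic zero, for all $p$ and $m$. In fact, we treat the localisation $\SH_I(k)$ attached to any non-zero invariant ideal $I$ of the Lazard ring. We show that the isotropic stable cohomotopy of a smooth projective variety vanishes in bidegrees $(a,b)$ with $a<2b$ (Theorem \ref{vanish}). It follows that its isotropic cobordism is concentrated on the line $a=2b$, where it coincides with numerical cobordism (Theorem \ref{mgl}). The Adams--Novikov spectral sequence then degenerates and converges without any completion. This gives all the isotropic cohomotopy groups, and their finiteness (Theorem \ref{main}). Finally, we show that the $m$-th Morava-isotropic category is obtained by inverting a $v_m$-self map of the unit, and we compute its morphisms (Proposition \ref{morava}).

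The idea is to work with the sphere spectrum first. A motivic sphere is represented by a smooth affine quadric (Asok--Doran--Fasel \cite{ADF}), and maps from affine varieties to this quadric, as well as all higher homotopies between them, are given by morphisms of varieties (Asok--Hoyois--Wendt \cite{AHW}). After removing anisotropic subsets, projective varieties become affine and algebraic simplices can be replaced by projective ones, much as in real algebraic geometry. A generic deformation of the resulting framed cycle then turns out to be anisotropic. The deformation comes from the moving lemma for Euler class groups, in the form used by Asok and Fasel \cite{AF}. The use of generic representatives to produce anisotropic cycles is due to Vishik \cite{Vi1,Vi2}. The Ext groups in our answer are of the same kind as those attached to the Chow $t$-structure in \cite{BKWX}.

\section{Maps to the affine quadric}

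Throughout, $k=k_0(t_1,t_2,\ldots)$ is a flexible field of characteristic zero. We omit $\Sigma^\infty$ from the notation and write $T=S^{2,1}$. For a spectrum $E$ and a smooth variety $X$ we put $E^{a,b}(X)=[X_+,\Sigma^{a,b}E]$. For the sphere spectrum $\one$ these groups are denoted by $\pi^{a,b}(X)$. We will use the following standard facts.

\begin{itemize}
\item The objects $T^b\wedge X_+$, with $X$ smooth projective and $b\in\zz$, are dualizable compact generators of $\SH(k)$. The dual of a Thom spectrum $\Th(\xi)$ over such $X$ is $\Th(-\xi-T_X)$ \cite{Ri}.
\item For smooth $X$, the group $MGL^{a,b}(X)$ is zero for $a>2b$, and $MGL^{2b,b}(X)$ is the algebraic cobordism $\Omega^b(X)$ of Levine and Morel \cite{Le,Ho}.
\item The group $\Omega_*(Z)$ is generated by projective morphisms from smooth varieties to $Z$. For closed $Z\subset X$, the sequence $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\setminus Z)\to0$ is exact. For smooth $X$, the module $\Omega^*(X)$ over the Lazard ring $\laz$ is generated in codimensions $0,\ldots,\dim X$ \cite{LM}.
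\end{itemize}

Fix a non-zero homogeneous ideal $I\subset\laz$ invariant under the Landweber--Novikov operations. It contains the Chern numbers of its elements, and so contains a positive integer $e$. For a projective scheme $Z$, let $\deg:\Omega_*(Z)\to\laz$ be the push-forward. We call $Z$ \emph{anisotropic} if the image of $\deg$ lies in $I$. Equivalently, $[Y]\in I$ for every connected smooth projective $Y$ which admits a morphism to $Z$. A projective scheme mapping to an anisotropic one is anisotropic, and so is a finite union of closed anisotropic subschemes.

For smooth projective $X$, a class $\alpha\in\Omega^*(X)$ is \emph{numerically trivial} if $\deg(\alpha x)\in I$ for all $x\in\Omega^*(X)$. The quotient of $\Omega^*(X)$ by such classes is denoted by $\Omega^*_{\Num}(X)$. Thus, $\Omega^*_{\Num}(\operatorname{Spec}k)=\laz/I$.

Let $\mathbf R$ be the disjoint union of representatives of all isomorphism classes of connected smooth projective anisotropic varieties. Let $\hi$ be the suspension spectrum of its \v{C}ech simplicial scheme, and let $\thi$ be the cone of $\hi\to\one$. Smashing with $\thi$ is the localisation of $\SH(k)$ at the localising tensor ideal generated by the components of $\mathbf R$. We denote the localised category by $\SH_I(k)$, and put $E_I=E\wedge\thi$ and $\pi_I^{a,b}=\thi^{a,b}$.

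\subsection{Large open subsets}

An open subset $U$ of a smooth projective variety $X$ will be called \emph{large} if its complement is anisotropic. A product of large subsets is large. The localisation sequence gives:
\begin{equation}\label{support}
\text{if }x\in\Omega^*(X)\text{ vanishes on a large open subset, then }\deg(x)\in I.
\end{equation}

\begin{lem}\label{large}
If $U\subset X$ is large, then $U_+\to X_+$ is an isomorphism in $\SH_I(k)$.
\end{lem}

\begin{proof}
Stratify $Z=X\setminus U$ by smooth varieties $S$ with trivial normal bundles in $X$. By homotopy purity \cite{MV}, $X/U$ is a finite extension of objects $T^c\wedge S_+$. Each $S$ has a smooth projective compactification $R$ mapping to $Z$, and this $R$ is anisotropic. Since $S$ is a retract of $S\times R$, the object $S_+$ vanishes in $\SH_I(k)$.
\end{proof}

Flexibility enters through the following observation. Let $k_1\subset k$ be a subfield and $X_1$ a smooth $k_1$-variety. Suppose that a smooth $k$-variety $Z$, viewed as a $k_1$-scheme, is a cofiltered limit (with affine transition maps) of open subschemes of vector bundles over $X_1$. Then
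\begin{equation}\label{onto}
\text{the pull-back }\Omega^*(X_1)\to\Omega^*(Z)\text{ is surjective.}
\end{equation}
Indeed, $MGL^{2*,*}$ is homotopy invariant, turns such limits into colimits, and restricts surjectively to open subsets.

\begin{lem}\label{affine}
{\rm(1)} For every $N$ there is $d>0$ such that the hypersurface $H\subset\pp^N$ given by the form $F=\sum_{a=0}^N t_{a+1}x_a^d$ is anisotropic.

{\rm(2)} Every large open subset contains a large affine one.
\end{lem}

\begin{proof}
(1) With the coefficients regarded as coordinates, the equation $F=0$ defines a vector bundle over $\pp^N_{k_0}$. By (\ref{onto}), every class on the smooth variety $H$ is restricted from $\pp^N$. So its degree has the form $\deg(c_1(O(d))\cdot x)$ with $x\in\Omega^*(\pp^N)$. Let $h=c_1(O(1))$. The formal multiple $[e](h)$ lies in the ideal $(e,h^2)$. Hence $[e^N](h)$ lies in $(e,h^{2^N})$, and $h^{2^N}=0$. Thus, $d=e^N$ works.

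(2) Let $U\subset X$ be large. Write $X\setminus U$ as the common zero locus of sections $f_0,\ldots,f_N$ of an ample line bundle, and let $D$ be the zero locus of $F(f_0,\ldots,f_N)$. Then $X\setminus D$ is affine and lies in $U$. Let $Y\to D$ be a morphism from a connected smooth projective variety. The preimage $Y^\circ$ of $U$ is large in $Y$. If it is empty, then $[Y]\in I$. Otherwise, the $f_a$ define a morphism $Y^\circ\to H$. It extends to a smooth projective $Y'$ with a birational morphism $Y'\to Y$ which is an isomorphism over $Y^\circ$. Now $[Y']\in I$ by (1), and $[Y']-[Y]\in I$ by (\ref{support}). So $D$ is anisotropic.
\end{proof}

Next, we represent isotropic classes by ordinary ones. Let $o\in(\pp^1)^N$ be the origin, and let
$$
u:(\pp^1)^N_+\longrightarrow(\pp^1)^N\big/\big((\pp^1)^N\setminus o\big)\simeq T^N
$$
be the collapse map. It is a split epimorphism in $\SH(k)$. For an open $V\subset(\pp^1)^N$, we denote its restriction to $V_+$ by $u_V$.

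\begin{lem}\label{lift}
For any $\beta\in\pi_I^{a,b}(X)$ there are $N$ and a large $V\subset(\pp^1)^N$ such that $\beta\wedge u_V$ lies in the image of $\pi^{a+2N,b+N}(X\times V)$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the class of objects $C\in\SH(k)$ such that $u_V\wedge \mathrm{id}_C=0$ for some $N$ and some large $V\subset(\pp^1)^N$. It is closed under shifts and twists. It is closed under extensions as well: if $u_V$ and $u_{V'}$ annihilate two terms of an exact triangle, then $u_{V\times V'}=u_V\wedge u_{V'}$ annihilates the third one.

We claim that $R_+\in\mathcal C$ for every smooth projective anisotropic $R\subset\pp^n$. Let $N=\binom{n+1}2$, and let $\Pi\subset(\pp^1)^N$ be the closure of the open torus of $\pp^n$, embedded by the functions $x_a/x_b$, $a<b$. The birational map $\Pi\dashrightarrow\pp^n$ is a morphism. Indeed, any point of $\Pi$ is the centre of a valuation, and if $x_a$ is a coordinate of the smallest value, then all the $x_b/x_a$ are regular at this point. As $\pp^n$ is smooth and $\Pi$ is proper, every point of $\pp^n$ has a preimage in $\Pi$ with the same residue field. Let $R'\subset\Pi$ be the preimage of $R$. It is anisotropic, so $V=(\pp^1)^N\setminus R'$ is large.

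By Noetherian induction, we can stratify $R$ by smooth varieties $S$ with trivial normal bundles, such that the inclusion $S\to R$ lifts to $s:S\to R'$. We can also arrange that $s=g\cdot o$, where $g:S\to SL_2^N$ is a product of elementary matrices. Since $g$ is $\aaa^1$-homotopic to the identity, the composite $(V\times S)_+\to V_+\to T^N$ is homotopic to the map $(w,q)\mapsto u(g(q)^{-1}w)$. The latter is null, because $g(q)^{-1}w$ never equals $o$. Using the diagonal of $S$, we get $u_V\wedge\mathrm{id}_{S_+}=0$. The claim now follows from homotopy purity.

The obstruction to lifting $\beta$ is its boundary $\partial\beta:X_+\to\Sigma^{a+1,b}\hi$. By compactness, it factors through a finite extension of shifts and twists of objects $R_+$ as above, that is, through an object of $\mathcal C$. So $\partial\beta\wedge u_V=0$ for some large $V$.
\end{proof}

\subsection{The moving lemma}

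For $n\geq1$, consider the smooth affine quadric and its subvariety
$$
Q=\Big\{(x,y,z)\in\aaa^n\times\aaa^n\times\aaa^1\ \Big|\ x\cdot y=z(1-z)\Big\},\qquad
\Lambda_0=\{x=0,\ z=0\}\cong\aaa^n,
$$
where $x\cdot y=\sum x_ay_a$. We take $(0,0,1)$ as the base point of $Q$. The functions $x_a$ trivialise the normal bundle of $\Lambda_0$, which gives a pointed map $\vartheta:Q\to Q/(Q\setminus\Lambda_0)\simeq T^n$.

\begin{thm}[\cite{ADF}, \cite{AHW}]\label{naive}
The map $\vartheta$ is an equivalence of pointed motivic spaces. For a smooth affine variety $U$, the natural map from the simplicial set $\operatorname{Mor}(U\times\Delta^\bullet,Q)$ to the motivic mapping space from $U$ to $Q$ is a weak equivalence.
\end{thm}

We deform $\Lambda_0$ as in \cite{AF}. Let $\Lambda\subset Q\times\aaa^n$ be the closed subscheme of the points $(x,y,z;v)$ with
$$
x=(1-z)^2v,\qquad z=(1-z)(v\cdot y).
$$
These equations imply the equation of $Q$, and the second one reads $(1-z)(1+v\cdot y)=1$. So the coordinates $(v,y)$ identify $\Lambda$ with an open subset of $\aaa^{2n}$, and $\Lambda$ is smooth over $\aaa^n$. On the other hand, the projection to $Q$ identifies $\Lambda$ with $Q\setminus\{z=1\}$, the inverse being given by $v=x/(1-z)^2$.

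The fibres $\Lambda_v$ are closed in $Q$, and the fibre over zero is $\Lambda_0$. The functions $x/(1-z)^2-v$ trivialise the normal bundle of $\Lambda$. The corresponding collapse map $(Q\times\aaa^n)_+\to T^n$ restricts to $\vartheta$ at $v=0$. By homotopy invariance, it restricts to the same class at every $v\in k^n$. Hence, for every such $v$,
\begin{equation}\label{theta}
\vartheta\in\pi^{2n,n}(Q)\text{ vanishes on }Q\setminus\Lambda_v,\text{ and its image in }\Omega^n(Q)\text{ is }\theta=[\Lambda_v].
\end{equation}

\begin{lem}\label{move}
Let $U\subset X$ be large, and let $\phi:U\to Q$ be a morphism such that $\phi^*\theta$ is the restriction of a numerically trivial class $\bar\theta\in\Omega^n(X)$. Suppose that $X$, $U$ and $\phi$ are defined over $k_1=k_0(t_1,\ldots,t_l)$, and let $v=(t_{l+1},\ldots,t_{l+n})$. Then $U\setminus\phi^{-1}(\Lambda_v)$ is large in $X$.
\end{lem}

\begin{proof}
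Let $U_1\subset X_1$ be the models over $k_1$, and let $U_1'\subset U_1$ be the open subset where $z\circ\phi\neq1$. Put $Z=\phi^{-1}(\Lambda_v)$. This scheme is obtained from the generic fibre of the morphism $x/(1-z)^2:U_1'\to\aaa^n$ by the purely transcendental extension $k/k_1(v)$. So $Z$ is either empty, or smooth of codimension $n$ in $U$. In both cases $[Z]=\phi^*\theta$ in $\Omega^n(U)$. By (\ref{onto}), the pull-back from $\Omega^*(X_1)$ to $\Omega^*(Z)$ is surjective. It factors through $\Omega^*(X)$, so every class on $Z$ is restricted from $X$.

Let $Y$ be a connected smooth projective variety mapping to the closed subset $Z\cup(X\setminus U)$, and let $Y^\circ$ be the preimage of $U$. The morphism $Y^\circ\to Z$ is projective, and its class is the restriction of some $w\in\Omega^*(X)$. By the projection formula,
$$
[Y^\circ\to U]=w|_U\cdot[Z]=(w\bar\theta)|_U .
$$
Applying (\ref{support}) to $[Y\to X]-w\bar\theta$, we get $[Y]\equiv\deg(w\bar\theta)\equiv0$ modulo $I$.
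\end{proof}

\subsection{The vanishing}

Let $X$ be smooth projective and $\beta\in\pi_I^{2n-i,n}(X)$. We assume that either $i>0$, or $i=0$ and $\beta$ comes from a class in $\pi^{2n,n}(X)$ whose image in $\Omega^n(X)$ is numerically trivial. We will show that $\beta=0$.

As $u$ is a split epimorphism, we may replace $(X,\beta)$ by $(X\times(\pp^1)^N,\beta\wedge u)$. This preserves our assumptions. So, by Lemma \ref{lift}, we may suppose that the restriction of $\beta$ to some large $U\subset X$ comes from a class $\beta_0\in\pi^{2n-i,n}(U)$. For $i=0$, we take $U=X$ and the given class. By compactness, $\beta_0$ is represented by a map of pointed motivic spaces $S^i\wedge U_+\wedge T^N\to T^{n+N}$, for $N$ large \cite{Vo}. After one more replacement of the same kind, we have $n\geq1$, and $\beta_0$ is represented by a map
$$
S^i\wedge U_+\longrightarrow T^n\simeq Q .
$$
By Lemma \ref{affine}, we may take $U$ affine. By Lemma \ref{large}, it is enough to show that $\beta_0$ vanishes in $\SH_I(k)$.

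Let $i=0$. By Theorem \ref{naive}, $\beta_0=\phi^*\vartheta$ for a morphism $\phi:U\to Q$. Choose $v$ as in Lemma \ref{move}. By (\ref{theta}), $\beta_0$ vanishes on the large open subset $U\setminus\phi^{-1}(\Lambda_v)$. Hence $\beta=0$.

Now let $i>0$. By Theorem \ref{naive} and simplicial approximation, $\beta_0$ is represented by a pointed simplicial map $K\to\operatorname{Mor}(U\times\Delta^\bullet,Q)$, where $K$ is an iterated barycentric subdivision of the boundary of an $(i+1)$-simplex. Number the vertices of $K$ by $0,\ldots,N$. For a simplex $\sigma$ of $K$, let $\Delta^\sigma$ be the affine space $\{\sum_{a\in\sigma}s_a=1\}$. We get morphisms
$$
\phi_\sigma:U\times\Delta^\sigma\longrightarrow Q,
$$
compatible with the inclusions of faces. The pull-back of $\vartheta$ to
$$
\hocolim_\sigma\,(U\times\Delta^\sigma)_+\simeq U_+\wedge|K|_+
$$
is the composite of $\beta_0$ with the projection $U_+\wedge|K|_+\to U_+\wedge S^i$, which is a split epimorphism of spectra. Since $K$ is connected, each $\phi_\sigma$ is $\aaa^1$-homotopic to the constant map to the base point. So $\phi_\sigma^*\theta=0$.

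Lemma \ref{move} does not apply to $\phi_\sigma$ directly, since an affine space is not large in a projective one. So we change the simplices. Let $H=\{F=0\}\subset\pp^N$ be as in Lemma \ref{affine}, and let $\pp^\sigma\subset\pp^N$ be the coordinate subspace spanned by $\sigma$. The formula $s_a=t_{a+1}x_a^d/F(x)$ defines morphisms $\pp^\sigma\setminus H\to\Delta^\sigma$, compatible with faces. Composing them with the $\phi_\sigma$, we obtain
$$
\psi_\sigma:U\times(\pp^\sigma\setminus H)\longrightarrow Q .
$$
Here the source is large in $X\times\pp^\sigma$, and $\psi_\sigma^*\theta=0$. We apply Lemma \ref{move} to all these maps, with $\bar\theta=0$ and with the same $v$. It shows that the open subsets $W_\sigma=\psi_\sigma^{-1}(Q\setminus\Lambda_v)$ are large in $X\times\pp^\sigma$. They form a diagram which maps to $Q\setminus\Lambda_v$. By (\ref{theta}), the class $\beta_0$ is annihilated by the pull-back along
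$$
\rho:\hocolim_\sigma\,(W_\sigma)_+\longrightarrow U_+\wedge|K|_+ .
$$
The map $\rho$ is induced by the projections $W_\sigma\to U$, and so it factors as
$$
\hocolim_\sigma\,(W_\sigma)_+\longrightarrow\hocolim_\sigma\,(U\times\pp^\sigma)_+\longrightarrow U_+\wedge|K|_+ .
$$
The first arrow is an isomorphism in $\SH_I(k)$, by Lemma \ref{large}. The second one has a section, given by the standard open embeddings $\Delta^\sigma\subset\pp^\sigma$, which are also compatible with faces. So $\rho$ is a split epimorphism in $\SH_I(k)$, and $\beta=0$.

\section{The results}

The outcome of the previous section is the following.

\begin{thm}\label{vanish}
Let $k$ be a flexible field of characteristic zero, $I\subset\laz$ a non-zero invariant ideal, and $X$ a smooth projective variety over $k$. Then $\pi_I^{a,b}(X)=0$ for $a<2b$. A class in $\pi^{2b,b}(X)$ whose image in $\Omega^b(X)$ is numerically trivial vanishes in $\pi_I^{2b,b}(X)$.
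\end{thm}

Let us say that a spectrum $E$ is \emph{$c$-bounded} if $E^{a,b}(X)=0$ for all $a<2b+c$ and all smooth projective $X$. This property is preserved by extensions, filtered homotopy colimits, and smashing with $T^j$ or with the dual $Y_+^\vee$ of a smooth projective variety. If $E$ is $c$-bounded, then $\Sigma^{-s,0}E$ is $(c+s)$-bounded. Theorem \ref{vanish} says that $\thi$ is $0$-bounded.

Recall that $MGL$ is the homotopy colimit of the spectra $M_r=T^{-r}\wedge\Th(\gamma)$, where $\gamma$ is the tautological bundle on the Grassmannian $Gr(r,2r)$. By the Schubert stratification and homotopy purity, $M_r$ is a finite extension of spheres $T^j$, with the open cell giving the unit. Hence, if $\overline{MGL}$ is the cone of $\one\to MGL$,
\begin{equation}\label{bounded}
MGL\wedge E\text{ and }\overline{MGL}\wedge E\text{ are $c$-bounded whenever $E$ is.}
\end{equation}

We now pass to cobordism. For the prime ideals $I$, the part of the next statement concerning the line $a=2b$ is essentially the main result of \cite{Vi2}, which was proved there by a different method.

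\begin{thm}\label{mgl}
For every smooth projective $X$,
$$
MGL_I^{a,b}(X)=\begin{cases}\Omega^b_{\Num}(X),&\text{if }a=2b;\\ 0,&\text{otherwise.}\end{cases}
$$
\end{thm}

\begin{proof}
The case $a<2b$ follows from (\ref{bounded}). The spectrum $\thi$ has an increasing filtration with the graded pieces $\one$ and $\Sigma^{s,0}(\mathbf R^{s})_+$, $s\geq1$. For $R$ smooth projective of dimension $q$, we have $(MGL\wedge R_+)^{a,b}(X)=MGL^{a+2q,b+q}(X\times R)$, which is zero for $a>2b$. So $MGL_I^{a,b}(X)=0$ for $a>2b$, and
\begin{equation}\label{coker}
MGL_I^{2b,b}(X)=\operatorname{Coker}\Big(\bigoplus_{R}\Omega^{b+\dim R}(X\times R)\to\Omega^b(X)\Big),
\end{equation}
where $R$ runs over the components of $\mathbf R$. By the projection formula, the image here consists of numerically trivial classes. It remains to show that a numerically trivial $\alpha\in\Omega^b(X)$ vanishes in $MGL_I^{2b,b}(X)$.

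Let $S=\sum_\omega S_\omega\mathbf b^\omega$ be the total Landweber--Novikov operation, induced by the right unit $MGL\to MGL\wedge MGL=MGL[\mathbf b]$, where $\mathbf b=(b_1,b_2,\ldots)$.

\begin{lem}\label{ln}
If $\alpha$ is numerically trivial, then so are all the $S_\omega(\alpha)$.
\end{lem}

\begin{proof}
Extend $S$ to a $\zz[\mathbf b]$-linear endomorphism of the graded ring $\Omega^*(X)[\mathbf b]$. It is the identity modulo $(\mathbf b)$, and the $(\mathbf b)$-adic filtration is finite in each degree. So it is an automorphism. The Riemann--Roch theorem \cite{Pa} provides a unit $\mathrm{td}\in\Omega^*(X)[\mathbf b]$ with $\deg(S(y)\cdot\mathrm{td})=S(\deg y)$ for all $y$. Hence, for $x\in\Omega^*(X)[\mathbf b]$,
$$
\deg\big(S(\alpha)\cdot S(x)\cdot\mathrm{td}\big)=S(\deg(\alpha x))\in I[\mathbf b].
$$
Every element of $\Omega^*(X)$ has the form $S(x)\cdot\mathrm{td}$, and the lemma follows.
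\end{proof}

By compactness, $\alpha$ lifts to a map $\alpha':X_+\to T^b\wedge M_r$ for some $r$. We use duality to turn $\alpha'$ into a cohomotopy class. Let $\kappa$ be the tautological quotient bundle on $Gr(r,2r)$. The tautological exact sequence shows that $-\gamma-T_{Gr}$ differs by a trivial bundle from
$$
\xi=\kappa\oplus(\gamma^\vee\otimes\gamma)\oplus(\kappa^\vee)^{\oplus2r}.
$$
So $M_r^\vee\simeq T^{-c}\wedge\Th(\xi)$ for some $c$. Put $Y=\pp(\xi\oplus O)$. Dualising the quotient map $Y_+\to\Th(\xi)$, we get $j:M_r\to T^c\wedge Y_+^\vee$. The composite $j\circ\alpha'$ is a class
$$
\beta\in\pi^{2(b+c),b+c}(X\times Y).
$$

Write $h$ for the Hurewicz map $E\to MGL\wedge E$. Both maps of $MGL$-modules
$$
MGL\wedge T^c\wedge Y_+^\vee\ \longleftarrow\ MGL\wedge M_r\ \longrightarrow\ MGL\wedge MGL=MGL[\mathbf b]
$$
are split monomorphisms. For the left one this is the projective bundle theorem. For the right one it holds because the cobordism of a Grassmannian is free and is generated by Chern classes. They send $h(\alpha')$ to $h(\beta)$ and to $S(\alpha)$, respectively. So $h(\beta)$ is the image of $S(\alpha)$ under a map of $MGL$-modules, which means that
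$$
h(\beta)=\sum_\omega S_\omega(\alpha)\times y_\omega,\qquad\text{with }y_\omega\in\Omega^*(Y).
$$
By Lemma \ref{ln} and the projection formula, this class is numerically trivial on $X\times Y$. By Theorem \ref{vanish}, $\beta$ vanishes after smashing with $\thi$. Then so do $h(\beta)$, $h(\alpha')$ and $S(\alpha)$, and $\alpha$ is the constant term of $S(\alpha)$.
\end{proof}

By Lemma \ref{ln}, $\Omega^*_{\Num}(X)$ is a comodule over the Hopf algebroid $(\laz,\laz[\mathbf b])=(MU_*,MU_*MU)$. We grade comodules by dimension (half of the topological degree), placing $\Omega^b$ in degree $-b$, and write $\Ext^{s,t}(M)=\Ext^{s,t}_{\laz[\mathbf b]}(\laz,M)$.

\begin{thm}\label{main}
For every smooth projective $X$ and all integers $s$ and $b$, there is a natural isomorphism
$$
\pi_I^{2b+s,b}(X)\cong\Ext^{s,-b}\big(\Omega^*_{\Num}(X)\big).
$$
In particular, the stable stems of $\SH_I(k)$ are $\pi_{2t-s,t}(\thi)=\Ext^{s,t}(\laz/I)$. All Hom groups between compact objects of $\SH_I(k)$ are finite.
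\end{thm}

\begin{proof}
Consider the cosimplicial spectrum $MGL^{\wedge(\bullet+1)}\wedge\thi$. Its terms are sums of spectra $T^j\wedge MGL_I$. By Theorem \ref{mgl}, their values on $X$ are concentrated on the line $a=2b$, where they form the cobar complex of $\Omega^*_{\Num}(X)$. So, for $n>s$, the value of the partial totalisation $\operatorname{Tot}_n$ on $X$ in bidegree $(2b+s,b)$ is $\Ext^{s,-b}(\Omega^*_{\Num}(X))$. The fibre of $\thi\to\operatorname{Tot}_n$ is
$$
\Sigma^{-n-1,0}\,\overline{MGL}^{\wedge(n+1)}\wedge\thi,
$$
which is $(n+1)$-bounded by (\ref{bounded}). It does not contribute for $n>s$, and we obtain the required isomorphism.

Let us check that each group $\Omega^b_{\Num}(X)$ is finite. Otherwise, there is a sequence of classes which are pairwise distinct in it. These classes, the classes which distinguish them, and $X$ are all defined over a countable subfield $k'$. Then $\Omega^b_{\Num}(X_{k'})$ is infinite as well. Embed $k'$ into $\cc$. The kernel of $\Omega^b(X_{k'})\to MU^{2b}(X(\cc))$ is numerically trivial, so $\Omega^b_{\Num}(X_{k'})$ is a finitely generated abelian group. It is annihilated by $e$, and we get a contradiction.

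Since $\Omega^b(X)=0$ for $b>\dim X$, the cobar complex is finite in each bidegree. So all the groups $\pi_I^{a,b}(X)$ are finite. For compact objects $A,B$ of $\SH_I(k)$, we have $\operatorname{Hom}(A,B)=\operatorname{Hom}(A\wedge B^\vee,\thi)$. Here $A\wedge B^\vee$ belongs to the thick subcategory generated by the twists of smooth projective varieties. Hence this group is finite.
\end{proof}

Fix a prime $p$. Choose polynomial generators of $\laz$ such that the generator $v_a$ of dimension $p^a-1$ has all its Chern numbers divisible by $p$. For $1\leq m\leq\infty$, let $I(m)$ be the ideal generated by $p$ and the $v_a$ with $a<m$, and put $v_\infty=1$. Landweber \cite{La} showed that $I(m)$ is invariant, and that any strictly larger invariant ideal contains a power of $v_m$. The image of $\deg:\Omega_*(R)\to\laz$ is an invariant ideal. So $R$ is anisotropic for $I(m)$ if and only if its push-forward to the point is zero in the Morava K-theory $K(m)$, where $K(\infty)$ stands for Chow groups mod $p$. This is the notion of $K(m)$-anisotropy of \cite{Vi2}.

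\begin{rem}
For $I=I(m)$ with $m$ finite, the stable stems in Theorem \ref{main} form the Adams--Novikov $E_2$-term of the Smith--Toda complex $V(m-1)$, whether or not this complex exists. For $m=\infty$ they form the cohomology of the algebra of reduced powers. For $p=2$ the latter agrees with the computation of \cite{Ta1}, and shows that the completion used there does not change the answer.
\end{rem}

For finite $m$, the \emph{Morava-isotropic category} (cf.\ \cite{DV}) is the localisation of $\SH_{I(m)}(k)$ at those compact objects $A$ for which $v_m$ is nilpotent on $MGL\wedge A$.

\begin{prop}\label{morava}
Let $I=I(m)$ with $m$ finite. The element $v_m$ lifts uniquely to a self map of the unit of $\SH_I(k)$, and the Morava-isotropic category is obtained by inverting this map. In this category the cohomotopy of a smooth projective $X$ in bidegree $(2b+s,b)$ is
$$
\Ext^{s,-b}\big(\Omega^*_{\Num}(X)[v_m^{-1}]\big).
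$$
In particular, its stable stems form the cohomology of the $m$-th Morava stabilizer algebra. All Hom groups between its compact objects are finite.
\end{prop}

\begin{proof}
The element $v_m$ is primitive in $\laz/I$, so Theorem \ref{main} gives the unique lift. The cone of this lift is one of the compact objects $A$ in the definition. Conversely, let $A$ be any such object, and put $B=A[v_m^{-1}]$. The object $A$ belongs to the thick subcategory generated by the spectra $T^j\wedge Y_+^\vee\wedge\thi$, and so is $c$-bounded for some $c$. Then so is $B$, being a filtered colimit of objects $T^j\wedge A$. As $MGL\wedge B=0$, we have $B\simeq\Sigma^{-n,0}\overline{MGL}^{\wedge n}\wedge B$ for all $n$. By (\ref{bounded}), $B$ is $(c+n)$-bounded for all $n$, and so $B=0$. Thus, the two localisations coincide. The formula for cohomotopy follows from Theorem \ref{main} by inverting $v_m$.

By the change of rings theorem, $\Ext^{*,*}(\laz/I[v_m^{-1}])$ is the cohomology of the Morava stabilizer algebra, and it is finite in each bidegree \cite[Chapter 6]{Ra}. As in Theorem \ref{main}, the last statement is therefore a consequence of the following lemma.

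\begin{lem}\label{free}
Let $I=I(m)$ with $1\leq m\leq\infty$. Then the comodule $\Omega^*_{\Num}(X)[v_m^{-1}]$ is a finite extension of shifted copies of $\laz/I[v_m^{-1}]$.
\end{lem}

\begin{proof}
A non-zero element of the lowest degree in a comodule is primitive. It generates a subcomodule isomorphic to a shift of $\laz/J$, with $J$ invariant. The comodule $\Omega^*_{\Num}(X)$ is bounded below and finite in each degree. So, repeating this step, we get an exhaustive filtration of it with the graded pieces $\laz/J$, where $J\supset I$. By the result of Landweber, the pieces with $J\neq I$ disappear after inverting $v_m$. Only finitely many pieces remain, since $\Omega^*_{\Num}(X)$ is generated over $\laz$ by the finite groups $\Omega^b_{\Num}(X)$, $0\leq b\leq\dim X$.
\end{proof}

This completes the proof of Proposition \ref{morava}.
\end{proof}

Finally, we record the consequence for motives. Let $K(m)$ also denote the spectrum obtained from $MGL$ by killing $p$ and all the chosen generators other than $v_m$, and then inverting $v_m$. By \cite{Ho}, $K(\infty)$ represents motivic cohomology mod $p$. So, for $I=I(\infty)$, the groups $K(\infty)_I^{a,b}(X)$ are the isotropic motivic cohomology groups of \cite{Vi1}. Let $K(m)^*_{\Num}(X)$ be the quotient of $\Omega^*(X)\otimes_\laz\ff_p[v_m^{\pm1}]$ by the kernel of the degree pairing.

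\begin{cor}
Let $I=I(m)$, with $p$ arbitrary and $1\leq m\leq\infty$. For every smooth projective $X$ there is an additive isomorphism
$$
K(m)_I^{*,*}(X)\cong K(m)^*_{\Num}(X)\otimes\Lambda(r_a\mid0\leq a<m),
$$
where $r_a$ has bidegree $(1-2p^a,1-p^a)$. In particular, Hom groups between geometric isotropic motives with $\ff_p$-coefficients are finite.
\end{cor}

\begin{proof}
The Koszul filtration on $K(m)$ has as its $s$-th graded piece a sum of spectra $\Sigma^{s,0}T^j\wedge MGL[v_m^{-1}]$. By Theorem \ref{mgl}, this piece contributes to $K(m)_I^{a,b}(X)$ only for $a=2b-s$. So $K(m)_I^{*,*}(X)$ is the Koszul homology of the killed elements acting on $M=\Omega^*_{\Num}(X)[v_m^{-1}]$. By Lemma \ref{free}, $M$ is free over $\laz/I[v_m^{-1}]$. The generators of $I$ act on it by zero and produce the classes $r_a$, while the other killed elements form a regular sequence on it. It remains to identify $M\otimes_\laz\ff_p[v_m^{\pm1}]$. By (\ref{coker}), it is the quotient of $\Omega^*(X)\otimes_\laz\ff_p[v_m^{\pm1}]$ by the classes coming from anisotropic varieties. By the main theorem of \cite{Vi2}, this quotient is $K(m)^*_{\Num}(X)$.

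For $m=\infty$, the resulting groups are finite in each bidegree. The last statement follows by duality, as in Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADF} A.~Asok, B.~Doran, J.~Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017), no.~6, 1890--1925.

\bibitem{AF} A.~Asok, J.~Fasel, \emph{Euler class groups and motivic stable cohomotopy}, J. Eur. Math. Soc. \textbf{24} (2022), 2775--2822.

\bibitem{AHW} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\aaa^1$-homotopy theory, II: Principal bundles and homogeneous spaces}, Geom. Topol. \textbf{22} (2018), 1181--1225.

\bibitem{BKWX} T.~Bachmann, H.~J.~Kong, G.~Wang, Z.~Xu, \emph{The Chow $t$-structure on the $\infty$-category of motivic spectra}, Ann. of Math. \textbf{195} (2022), 707--773.

\bibitem{DV} P.~Du, A.~Vishik, \emph{On the Balmer spectrum of the Morel--Voevodsky category}, Duke Math. J. \textbf{174} (2025).

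\bibitem{Ho} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem{Ku} D.~Kumallagov, \emph{Picard groups and composition nilpotence for finite cellular isotropic spectra}, arXiv:2607.18322.

\bibitem{La} P.~S.~Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. \textbf{17} (1973), 273--284.

\bibitem{Le} M.~Levine, \emph{Comparison of cobordism theories}, J. Algebra \textbf{322} (2009), 3291--3317.

\bibitem{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, 2007.

\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\aaa^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{Pa} I.~Panin, \emph{Riemann--Roch theorems for oriented cohomology}, in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004, 261--333.

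\bibitem{Ra} D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Ri} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 431--436.

\bibitem{Sp} F.~Sparks, \emph{On the tensor-triangular geometry of isotropic motives}, arXiv:2511.05922.

\bibitem{Ta1} F.~Tanania, \emph{Isotropic stable motivic homotopy groups of spheres}, Adv. Math. \textbf{383} (2021).

\bibitem{Ta2} F.~Tanania, \emph{Cellular objects in isotropic motivic categories}, Geom. Topol. \textbf{27} (2023).

\bibitem{Vi1} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu \textbf{21} (2022), 1271--1330.

\bibitem{Vi2} A.~Vishik, \emph{Isotropic and numerical equivalence for Chow groups and Morava K-theories}, Invent. Math. \textbf{237} (2024), 779--808.

\bibitem{Vi3} A.~Vishik, \emph{On the $p$-primary and $p$-adic cases of the Isotropy Conjecture}, arXiv:2601.07947.

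\bibitem{Vo} V.~Voevodsky, \emph{$\aaa^1$-homotopy theory}, Doc. Math., Extra Vol. ICM 1998, I, 579--604.

\end{thebibliography}

\end{document}
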